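# A short proof of convergence for the fully nonlinear locally constrained capillary flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mei and Weng proved that a locally constrained $H_k^{1/k}$-flow deforms a strictly convex capillary hypersurface with contact angle $\theta\le\pi/2$ into a spherical cap. We give a short proof using the support function. The curvature estimates come from two traces of one identity and need no preliminary lower bound for $H_k$. Convergence follows from the strong maximum principle, with no integral formula. The proof also gives an exponential rate and does not require the curvature function to be concave.

## 1. Introduction

Let $n\ge2$ and $\theta\in(0,\pi/2]$. Put $E=(0,\dots,0,1)\in\mathbb R^{n+1}$ and $\Pi=E^\perp$. A *strictly convex capillary hypersurface* is a smooth compact embedded hypersurface $\Sigma$ with the following properties:

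- its interior lies above $\Pi$ and its boundary lies in $\Pi$;
- it has positive principal curvatures $\kappa_i$, and together with a flat *base* in $\Pi$ it bounds a convex body;
- its outer normal satisfies $\langle\nu,E\rangle=\cos\theta$ on $\partial\Sigma$.

The model examples are the caps
$$\mathcal C_{\theta,R}=\{x:\ x_{n+1}\ge0,\ |x+R\cos\theta\,E|=R\}.$$

Let $H_k$ be the normalized $k$-th mean curvature, $1\le k\le n$, and let $F=H_k^{1/k}$. Mei and Weng [MW], who write $e=-E$, study the flow
$$
\langle\partial_tx,\nu\rangle=1-\cos\theta\,\langle\nu,E\rangle-\langle x,\nu\rangle F,
\qquad \langle\nu,E\rangle=\cos\theta\ \text{ on }\partial\Sigma_t\subset\Pi. \tag{1}
$$

Throughout, the origin lies in the interior of the base of $\Sigma_0$. This convention is implicit in [MW, §§3.1–3.2], where $\Sigma_0$ is star-shaped and encloses a cap $\mathcal C_{\theta,r_1}$. It is equivalent to $\langle x,\nu\rangle>0$ on $\Sigma_0$, which is exactly the condition for (1) to be parabolic.

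**Theorem.** *Let $\Sigma_0$ be a strictly convex capillary hypersurface with $\theta\in(0,\pi/2]$. The solution of (1) starting at $\Sigma_0$ is unique up to reparametrization, exists for all time, and remains strictly convex. As $t\to\infty$ it converges smoothly to a uniquely determined cap $\mathcal C_{\theta,R}$. In the Gauss map parametrization the convergence is exponential in every $C^m$ norm.*

*The same holds for any $F$ whose dual $G(\lambda)=1/F(\lambda_1^{-1},\dots,\lambda_n^{-1})$ satisfies:*

**(H)** *On $(0,\infty)^n$, $G$ is smooth, positive, symmetric, concave and homogeneous of degree one, with $\partial G/\partial\lambda_i>0$ and $G(1,\dots,1)=1$. It extends continuously by $0$ to the boundary of this cone.*

To check (H) for $F=H_k^{1/k}$, write
$$
G=\Big(\tbinom nk^{-1}\sum_{|I|=k}m_I^{-k}\Big)^{-1/k},\qquad m_I=\Big(\prod_{i\in I}\lambda_i\Big)^{1/k}.
$$
A power mean of negative order is concave and increasing, and each geometric mean $m_I$ is concave. So $G$ is concave. It vanishes on the boundary because $G\le\binom nk^{1/k}m_I$ for every $I$. The other conditions are clear.

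### Previous results

The flow goes back to Guan and Li [GL] for closed hypersurfaces. Mei, Wang and Weng [MWW] treated the capillary case $k=1$, for star-shaped data. Wei and Xiong [WX] proved exponential convergence for the closed anisotropic analogue with $k\ge2$. They use the Gauss map, an auxiliary function involving the support function and its gradient, a lemma of Guan–Shi–Sui, monotonicity of mixed volumes, and a linearization.

For capillary hypersurfaces and general $k$, the theorem without the rate is [MW, Theorem 1.1]. I know of no other proof. That proof computes evolution equations on the moving hypersurface and establishes five estimates:

1. a barrier estimate;
2. a lower bound for $\langle x,\nu\rangle$;
3. an upper bound for $F$;
4. a lower bound for $F$;
5. an upper bound for $W=\sum_i1/\kappa_i$, which depends on the previous estimates.

It uses inequalities from [AMZ] and [Ur], and a radial graph parametrization for regularity. For convergence it obtains monotonicity of volume from the capillary Minkowski formula and then refers to earlier arguments such as that of [WWX].

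### What is new

Let $w=\langle x,\nu\rangle/(1-\cos\theta\langle\nu,E\rangle)$ be the capillary support function of [MWW], viewed as a function of the normal. The proof rests on two observations.

- **The test function $W-nw$ removes the need for a lower bound on $F$.** The evolution inequality for $W$ contains a constant term $n$, which cannot be absorbed when $F$ is small. The same constant appears for $nw$, and it cancels. This also bypasses a step of [MW] that appears incomplete as written (see §4).
- **The function $w$ solves a linear Neumann problem with no zeroth-order term.** This one fact replaces the barrier estimate, the star-shapedness estimate, the monotone integral and the identification of the limit.

The exponential rate comes at no extra cost. So do non-concave speeds such as $F=(\frac1n\sum\kappa_i^p)^{1/p}$ with $p>1$.

The upper bound for $F$, the boundary inequality for $W$, and the completion of the square in Step 4 have counterparts in [MW]. They are derived here from scratch, in a few lines each. The use of the strong maximum principle to prove convergence in Neumann problems is classical; see for example [AW].

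## 2. Preliminaries

### The support function

Let $S=\{z\in\mathbb S^n:\langle z,E\rangle\ge\cos\theta\}$, with round metric $g$, connection $\nabla$ and outer unit conormal $\mu$. Subscripts on functions denote derivatives, taken in an orthonormal frame. Along $\partial S$,
$$E=\cos\theta\,z-\sin\theta\,\mu,\qquad \nabla_Y\mu=\cot\theta\,Y\quad(Y\in T\partial S).$$
For a function $s$ on $S$, put
$$X=\nabla s+sz,\qquad r=r[s]=\nabla^2s+sg,\qquad W=\operatorname{tr}r .$$
Then $dX=r$. The Ricci identity on the unit sphere shows that $\nabla r$ is totally symmetric and that
$$\Delta r_{ij}=W_{ij}+nr_{ij}-Wg_{ij}. \tag{2}$$

We use the standard correspondence (see [MWWX, §2]). *Strictly convex capillary hypersurfaces are exactly the images $X(S)$ for smooth $s$ with*
$$r[s]>0\ \text{ on }S,\qquad s_\mu=\cot\theta\,s\ \text{ on }\partial S. \tag{3}$$
*Here $X$ is the inverse Gauss map, $s=\langle X,z\rangle$, and the eigenvalues of $r$ are the radii $\lambda_i=1/\kappa_i$.*

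We recall why. The Gauss map of $\Sigma$ is an injective local diffeomorphism. It maps $\partial\Sigma$ onto $\partial S$ and the highest point to $E$, so its image is $S$. The boundary condition in (3) says that $\langle X,E\rangle=0$ on $\partial S$.

Conversely, assume (3). Along a unit-speed geodesic $\gamma$ in $S$ starting at $z_0$,
$$\tfrac{d}{d\sigma}\langle X(\gamma(\sigma)),z_0\rangle=-\sin\sigma\; r(\gamma',\gamma')<0\qquad(0<\sigma<\pi).$$
Since $S$ is geodesically convex, $\langle X(z),z_0\rangle<s(z_0)$ for $z\ne z_0$. So $X$ embeds $S$ in the boundary of its convex hull, with outer normal $z$. Taking $z_0=E$ shows that the interior of $S$ is mapped above $\Pi$. Its image is open and closed in the part of that boundary above $\Pi$, hence is all of it.

Every direction in the closed upper half-space is within angle $\pi/2-\theta$ of some $z_0\in S$. The inequality $\langle X,z_0\rangle\le s(z_0)$ therefore gives
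$$|\nabla s|\le|X|\le \frac{\max_S s}{\sin\theta}. \tag{4}$$

The support function of $\mathcal C_{\theta,1}$ is $\ell=1-\cos\theta\,\langle z,E\rangle>0$. It satisfies (3), and $r[\ell]=g$. For $w=s/\ell$, the boundary condition becomes $w_\mu=0$, and
$$r_{ij}=\ell w_{ij}+\ell_iw_j+\ell_jw_i+wg_{ij}. \tag{5}$$

For a moving hypersurface, $s_t=\langle X_t,z\rangle$ is the normal speed. So (1) reads $s_t=\ell-sF$ with $F=1/G(r)$, that is,
$$w_t=1-wF\ \text{ on }S,\qquad w_\mu=0\ \text{ on }\partial S,\qquad w(\cdot,0)=w_0>0. \tag{6}$$

### The function $G$

As a function of a positive definite matrix, $G$ is smooth, and it is concave by [Da]. Its derivative $G^{ij}=\partial G/\partial r_{ij}$ is positive definite and is diagonal when $r$ is. We have
$$G^{ij}r_{ij}=G,\qquad G^{ij}g_{ij}\ge1,\qquad (G^{ii}-G^{jj})(\lambda_i-\lambda_j)\le0\ \text{ if } r=\operatorname{diag}(\lambda). \tag{7}$$
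The first is Euler's identity. With concavity, it gives $G(\tilde r)\le G^{ij}(r)\,\tilde r_{ij}$ for all $\tilde r>0$. For the second, take $\tilde r=g$. For the third, take $\tilde r$ to be $r$ with $\lambda_i$ and $\lambda_j$ exchanged.

### Parabolic theory

We use linear Schauder estimates, the strong maximum principle with Hopf's lemma, and the following standard result. It combines short-time existence with the Evans–Krylov and Schauder estimates for oblique boundary conditions; see [Li, Chapter XIV] and [Do]. The same theory is used in [MW].

**(P)** *Let $\mathcal U$ be an open set of 2-jets on $S$, convex in the Hessian variable. Let $\Phi$ be smooth on $\mathcal U$ and concave in the Hessian variable, with $(\partial\Phi/\partial w_{ij})>0$. Let $w_0$ be smooth, with jets in $\mathcal U$ and $(w_0)_\mu=0$. Then the problem*
$$w_t=\Phi(z,w,\nabla w,\nabla^2w),\qquad w_\mu=0,\qquad w(\cdot,0)=w_0$$
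*has a unique solution with jets in $\mathcal U$ on a maximal interval $[0,T)$. It is $C^2$ in space and $C^1$ in time up to $t=0$, and smooth for $t>0$. If its jets stay in a compact subset of $\mathcal U$, then $T=\infty$ and every derivative of $w$ is bounded on $S\times[1,\infty)$.*

We also use the weak maximum principle in the following form.

**(M)** *Let $u$ be continuous on $S\times[0,T)$ and smooth for $t>0$, with $u_\mu\le0$ on $\partial S$ for $t>0$. Suppose that $u(\cdot,0)\le K$, and that $u_t\le0$ wherever $u>K$, $\nabla u=0$ and $\nabla^2u\le0$. Then $u\le K$.*

*Proof.* Otherwise, for some $\varepsilon>0$ and $t_1<T$, the maximum of $u-\varepsilon t$ on $S\times[0,t_1]$ exceeds $K$. At a maximum point we have $t>0$, $u_t\ge\varepsilon$, $\nabla u=0$ and $\nabla^2u\le0$, a contradiction. The last two conditions hold even on $\partial S$. There maximality gives $u_\mu\ge0$, hence $\nabla u=0$. Then $\nabla^2u(Y,Y)\le0$ for all inward $Y$, and so for all $Y$ by evenness and continuity. ∎

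## 3. Proof of the theorem

Since $-1/G$ is concave and increasing, (P) applies to (6) with $\mathcal U=\{w>0,\ r>0\}$. Let $w$ be the maximal solution. In Steps 1–4, $C$ denotes constants depending only on $n$, $\theta$, $\min w_0$ and $\max w_0$.

### Step 1. A linear equation for $w$

Since $G(wg)=w$, equation (6) says that $w_t=F\cdot\big(G(r)-G(wg)\big)$. By (5),
$$
w_t=A^{ij}(\ell w_{ij}+2\ell_iw_j),\qquad
A^{ij}=F\int_0^1G^{ij}\big(\sigma r+(1-\sigma)wg\big)\,d\sigma>0. \tag{8}
$$
Apply (M) to $\pm w$, starting from any time. It shows that $\max_Sw$ is nonincreasing and $\min_Sw$ is nondecreasing. Together with (4), this gives
$$C^{-1}\le w,\,s\le C,\qquad |\nabla w|+|\nabla s|\le C. \tag{9}$$

### Step 2. $F$ is bounded above

Apply the linear operator $r[\,\cdot\,]$ to $s_t=\ell-sF$:
$$\partial_tr_{ij}=g_{ij}-Fr_{ij}-s_iF_j-s_jF_i-sF_{ij}. \tag{10}$$
Both curvature estimates come from traces of this identity. Put
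$$a^{ij}=sF^2G^{ij},\qquad \tau=a^{ij}g_{ij}>0,\qquad L=\partial_t-a^{ij}\nabla_i\nabla_j,$$
and note that $a^{ij}r_{ij}=sF$.

Since $F_t=-F^2G^{ij}\partial_tr_{ij}$, equations (10) and (7) give
$$LF=2F^2G^{ij}s_iF_j+F^2(1-G^{ij}g_{ij})\le 2F^2G^{ij}s_iF_j .$$
Differentiating $w_\mu=0$ in time and using (6) gives
$$F_\mu=0\quad\text{on }\partial S,\ t>0. \tag{11}$$
By (M), $F\le\max_SF(\cdot,0)$.

### Step 3. $W_\mu\le0$ on $\partial S$ for $t>0$

Let $Y$ be a vector field tangent to $\partial S$. The vector $r(Y)=dX(Y)$ is orthogonal to $z$. It is also orthogonal to $E$, because $X(\partial S)\subset\Pi$. Hence $r(Y,\mu)=0$.

Differentiate this along $Y$. Using the symmetry of $\nabla r$ and $\langle\nabla_YY,\mu\rangle=-\cot\theta\,|Y|^2$, we get
$$(\nabla_\mu r)(Y,Y)=\cot\theta\,\big(r(\mu,\mu)|Y|^2-r(Y,Y)\big).$$
At a boundary point, diagonalize $r$ in an orthonormal frame with $e_n=\mu$. By (11), $\sum_iG^{ii}\nabla_\mu r_{ii}=0$. Therefore
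$$
G^{nn}W_\mu=\sum_{\alpha<n}(G^{nn}-G^{\alpha\alpha})\nabla_\mu r_{\alpha\alpha}
=\cot\theta\sum_{\alpha<n}(G^{nn}-G^{\alpha\alpha})(\lambda_n-\lambda_\alpha)\le0,
$$
by (7) and $\theta\le\pi/2$.

### Step 4. $W$ is bounded above

The trace of (10) is
$$W_t=n-FW-2\langle\nabla s,\nabla F\rangle-s\Delta F .$$
Concavity of $G$ gives $\Delta(1/F)=\Delta\big(G(r)\big)\le G^{ij}\Delta r_{ij}$. So, by (2),
$$-s\Delta F+\frac{2s}F|\nabla F|^2=sF^2\Delta(1/F)\le a^{ij}W_{ij}+nsF-\tau W .$$
Completing the square gives
$$-2\langle\nabla s,\nabla F\rangle-\frac{2s}F|\nabla F|^2\le \frac{|\nabla s|^2}{2s}\,F .$$
Combining these three displays with (9), we obtain
$$LW\le n+CF-(F+\tau)W. \tag{12}$$

Next, (5) and (9) give $\nabla^2w\le r/\ell+Cg$, so $a^{ij}w_{ij}\le wF+C\tau$. Hence, by (6),
$$Lw\ge1-2wF-C\tau. \tag{13}$$

Subtract $n$ times (13) from (12). The constant terms cancel, and
$$\boxed{\,L(W-nw)\le(F+\tau)(C-W).\,}$$
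The right side is negative wherever $W-nw>C$, however small $F$ may be. Also $(W-nw)_\mu\le0$ by Step 3. By (M),
$$W-nw\le\max\Big\{C,\ \max_S(W-nw)(\cdot,0)\Big\}.$$
So $W$ is bounded above.

### Step 5. Long-time existence

By Step 4, the radii $\lambda_i>0$ are bounded above. By Step 2, $G(\lambda)=1/F$ is bounded away from zero. Since $G$ vanishes on the boundary of the cone, $\lambda$ stays in a compact subset of $(0,\infty)^n$.

With (5) and (9), the jets of $w$ stay in a compact subset of $\mathcal U$. By (P), $T=\infty$ and all derivatives of $w$ are bounded for $t\ge1$.

The hypersurfaces $\Sigma_t=X(S,t)$ are strictly convex and solve (1). Any other classical solution agrees with them as long as it is strictly convex and has $\langle x,\nu\rangle>0$. By the uniform bounds and continuity, it never loses these properties. This proves uniqueness.

### Step 6. Exponential convergence

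Regard (8), with its Neumann condition, as a linear problem. For $t\ge1$ it is uniformly parabolic, and all derivatives of its coefficients are bounded. By the Schauder estimates, every solution $v$ satisfies
$$\|v\|_{C^m(S\times[t+\frac12,\,t+1])}\le C_m\sup_{S\times[t,t+1]}|v|\qquad(t\ge1). \tag{14}$$

Let $\omega(t)=\max_Sw(\cdot,t)-\min_Sw(\cdot,t)$, which is nonincreasing. We claim that there is $\eta<1$ with
$$\omega(t+1)\le\eta\,\omega(t)\qquad\text{for all }t\ge1 .$$

If not, there are times $t_j\ge1$ with $\omega(t_j)>0$ and $\omega(t_j+1)/\omega(t_j)\to1$. The functions
$$v_j(z,t)=\frac{w(z,t_j+t)-\min_Sw(\cdot,t_j)}{\omega(t_j)},\qquad 0\le t\le1,$$
take values in $[0,1]$ by Step 1, and they solve time translates of the linear problem. By (14) and Arzelà–Ascoli, a subsequence converges smoothly on $S\times[\frac12,1]$, together with the coefficients.

The limit $v$ solves a uniformly parabolic Neumann problem with no zeroth-order term. It satisfies $0\le v\le1$, and $v(\cdot,1)$ takes both values $0$ and $1$. This contradicts the strong maximum principle and Hopf's lemma, and the claim follows.

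Thus $\omega(t)\le C'e^{-\delta t}$ for some $C',\delta>0$. The nested intervals $[\min_Sw,\max_Sw]$ shrink to a single number $R\ge\min w_0>0$, and $|w-R|\le\omega(t)$. Applying (14) to $v=w-R$ shows that $w\to R$ at the rate $e^{-\delta t}$ in every $C^m$ norm. Hence
$$X(z,t)=\nabla(\ell w)+\ell w\,z\ \longrightarrow\ R(\nabla\ell+\ell z)=R\,(z-\cos\theta\,E)$$
exponentially in every $C^m(S)$. The limit parametrizes $\mathcal C_{\theta,R}$. ∎

## 4. Remarks

**The lower bound for $F$.** In the arXiv version of [MW], Proposition 3.4 bounds $F$ below by examining a minimum of $P=wF$. Put $q=F^{-2}\sum_i\kappa_i^2\,\partial F/\partial\kappa_i$. The inequality obtained there is equivalent to $(1-P)(qP-1)\ge0$, which gives $P\ge1/q$ when $P<1$. To conclude, one needs an upper bound for $q$, whereas the lemma invoked gives $q\ge1$. For $k=n$ one has $q=H_1/H_n^{1/n}$, which is unbounded on the positive cone. So that step appears to need a further argument. Here the bound is a consequence of Step 4, since $G(\lambda)\le\max_i\lambda_i\le W$ gives $F\ge1/W$.

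**The rate.** For $p\in\Pi$ with $|p|<R\sin\theta$, the function $s=R\ell+e^{-t/R}\langle p,z\rangle$ solves the flow. It describes a cap sliding towards the origin. So in general the convergence is no faster than exponential.
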